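# Exact conditions for bubble generation in a twisted and bent DNA-like model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Peyrard–Bishop chain of twisted dipoles placed on a parabola, keeping the full long-range interaction. The region of twist and curvature in which bubbles form, previously known from simulations, is determined exactly for both chain configurations. Its border is given in closed form and does not depend on the chain length. Below the border every solution is bounded. Above it, bubbles occur with positive probability at any temperature, and every unbounded solution opens exactly two or three base pairs at an explicit rate. The proofs rest on a necessary and sufficient condition for bubble generation that holds in any chain geometry.

## I. INTRODUCTION

Replication and transcription require local openings of the DNA double strand. The Peyrard–Bishop model [1] describes such openings with one Morse oscillator per base pair. It has been extended to include dipole-dipole forces [2], bending [3], helicity [4] and interfaces [5]. The lengths and lifetimes of thermal openings have been studied extensively by simulation [6,7].

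Larsen, Christiansen, Bang, Archilla and Gaididei observed unbounded growth of the opening in a bent chain with attractive long-range forces [8]. They then considered twisted dipoles on a parabola [9] and mapped numerically the twists and curvatures for which random initial conditions produce a bubble. They explained the trends with an effective potential, which they noted is not a sufficient criterion, and with an isolated dimer. To our knowledge, no exact border or proof for the full chain has been given since.

Rigorous results on escape in oscillator lattices, such as Ref. [10], use Levine's concavity method [11] and concern blow-up driven by power nonlinearities. Here the growth is driven by the linear coupling, and the nonlinearity acts as a one-sided wall. This leads to *copositive* matrices and their *Pareto eigenvalues* [12,13]. These notions have been used for the boundedness of scalar potentials [14] and for instabilities of elastic systems with unilateral contact [15].

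Our aim is to solve the problem of Ref. [9] without truncating the chain or the interaction. We obtain the exact borders, prove the numerically observed trends, and find the asymptotic form of every bubble.

Section II describes the model. The results are stated in Sec. III and proved in Sec. IV. Section V gives a summary and the remaining limitations.

## II. MODEL

Let $u_n$, $-N\le n\le N$, be the base pair stretchings. With free ends, the Hamiltonian of Ref. [9] is

$$H=\tfrac12|\dot u|^2+\tfrac12Q(u)+W(u),\qquad W=\sum_nV(u_n),\qquad V(x)=(e^{-x}-1)^2, \tag{1}$$

where $|\cdot|$ is the Euclidean norm. The symmetric matrix $A$ is defined by

$$Q(u)=u\cdot Au=C\sum_{n=-N}^{N-1}(u_{n+1}-u_n)^2+J\sum_n\sum_{m\ne n}K_{nm}u_nu_m, \tag{2}$$

$$K_{nm}=\frac{\mathbf d_n\cdot\mathbf d_m-3(\mathbf d_n\cdot\mathbf e_{nm})(\mathbf d_m\cdot\mathbf e_{nm})}{r_{nm}^3}.$$

Here $\mathbf d_n$ is a unit dipole, and $r_{nm}$ and $\mathbf e_{nm}$ are the length and direction of the chord between two sites. The equations of motion are

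$$\ddot u_n+(Au)_n+V'(u_n)=0. \tag{3}$$

We consider $t\ge0$ and call a solution a *bubble* if it grows exponentially:

$$\liminf_{t\to\infty}\frac{d}{dt}\ln|u|>0 .$$

As in Ref. [9], *thermal initial conditions* have $u(0)=0$ and independent centered Gaussian velocities, with variance proportional to the temperature.

### A. Parameter values

Put $\varepsilon=C/J$. Unless otherwise stated, we assume

$$0.13\le\varepsilon\le0.5,\qquad 0\le\kappa\le2,\qquad \tau\ge0,\qquad N\ge8, \tag{4}$$

where $\kappa$ is the curvature and $\tau$ the twist. This covers the entire diagrams of Ref. [9], which have $C=0.075$, $J=0.5$ (so $\varepsilon=0.15$) and $N=49$.

### B. Geometry

The sites lie at $(X_n,\kappa X_n^2/2,0)$, with $X_n$ increasing and $r_{n,n+1}=1$. In the *on-site* case, $\gamma=0$ and $X_0=0$. In the *intersite* case, $\gamma=1/2$ and $X_1=-X_0=1/2$. With slopes $p_n=\kappa X_n$, the dipoles are

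$$\mathbf d_n=\left(\frac{-p_n\sin\phi_n}{\sqrt{1+p_n^2}},\frac{\sin\phi_n}{\sqrt{1+p_n^2}},\cos\phi_n\right),\qquad \phi_n=2\arctan e^{-\tau(n-\gamma)} .$$

Thus $\sin\phi_n=\operatorname{sech}\tau(n-\gamma)$ and $\cos\phi_n=\tanh\tau(n-\gamma)$. A chord has slope $(p_n+p_m)/2$, so

$$K_{nm}=\frac{\cos\phi_n\cos\phi_m+g(p_n,p_m)\sin\phi_n\sin\phi_m}{r_{nm}^3}, \tag{5}$$

$$g(p,q)=\frac{1+pq+3(p-q)^2/[4+(p+q)^2]}{\sqrt{(1+p^2)(1+q^2)}} . \tag{6}$$

The mirror image of site $n$ is $\bar n=2\gamma-n$. The sites $n\ge1$ form one *arm*, and the sites $n\le\bar1$ the other. The *core* is $S=\{-1,0,1\}$ in the on-site case and $S=\{0,1\}$ in the intersite case.

## III. RESULTS

In each configuration, bubble generation is decided by one number $\lambda_*$, given in Eqs. (9) and (13) below. When $\lambda_*\le0$, it is an eigenvalue of the core block $A_{SS}$, with a unit eigenvector $v$ whose entries are positive. We extend $v$ by zero and put $h=Av-\lambda_*v$.

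**Theorem 1.** *Assume (4).*

*(a) If $\lambda_*>0$, every solution is bounded.*

*(b) If $\lambda_*=0$, every solution is $O(t^2\ln t)$, so there are no bubbles.*

*(c) If $\lambda_*<0$, thermal initial conditions produce a bubble with positive probability at every positive temperature. Every unbounded solution is a bubble. With $\sigma=\sqrt{-\lambda_*}$, it satisfies, for some $U>0$,*

$$u_n(t)=Uv_ne^{\sigma t}+O(t^2),\qquad n\in S, \tag{7}$$

$$u_n(t)=-\frac{\sigma t}{2}-\frac12\ln\frac{Uh_n}{2}+o(1),\qquad n\notin S, \tag{8}$$

*where $h_n>0$ for all $n\notin S$.*

Thus a bubble never spreads. The core opens, and all other base pairs are compressed.

### A. The on-site case

Write $X=X_1$, so that $X^2=2/(1+\sqrt{1+\kappa^2})$, and set

$$s=\operatorname{sech}\tau,\qquad \nu=\frac1{8X^3},\qquad a=X\sqrt{4-3X^2},\qquad b=\frac{12-10X^2}{4-3X^2}.$$

For $\kappa\le2$ we have $\nu<0.258<2\varepsilon$, $a\ge1$ and $0<b\le3$. Equation (5) gives $K_{01}=as$ and $k\equiv K_{-1,1}=-\nu(1-bs^2)$. With $\beta=\max(\varepsilon-as,0)$, we define

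$$\lambda_*=J\left[2\varepsilon+\frac k2-\sqrt{\frac{k^2}4+2\beta^2}\right]. \tag{9}$$

For $\beta>0$, the eigenvector has $v_{-1}=v_1$ and $v_0/v_1=2\beta/(2\varepsilon-\lambda_*/J)$.

The sign of $-\lambda_*$ is that of $\Phi=\beta^2-\varepsilon(2\varepsilon+k)$. This function strictly decreases with $s$. It equals $\varepsilon(\nu-\varepsilon)$ at $s=0$ and is negative at $s=\varepsilon/a$. Solving $\nu=\varepsilon$ and $\Phi=0$, we find that **bubbles exist if and only if $\kappa>\kappa_c$ and $\tau>\tau_c$**, where

$$\kappa_c=\sqrt{(8\varepsilon^{2/3}-1)^2-1}, \tag{10}$$

$$\cosh\tau_c=\frac{a+\sqrt{a^2(2-\nu/\varepsilon)+\nu b(\nu-\varepsilon)}}{\nu-\varepsilon}. \tag{11}$$

For $\varepsilon=0.15$ we get $\kappa_c\approx0.764$. Below this curvature no twist and no energy can produce a bubble.

Curvature lowers the critical twist. Indeed, $da/dX\ge-2$, $db/dX\ge-8$ and $d\nu/dX\le-3\nu$. On the border, $s<\varepsilon<\nu<0.26$ and $4\beta s\le\varepsilon^2$. Hence

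$$\partial_X\Phi\le\varepsilon^2-\varepsilon\nu(3-17s^2)<0. \tag{12}$$

Since $X$ decreases with $\kappa$, so does $\tau_c$.

At $\kappa=1$ and $\varepsilon=0.15$, Eq. (11) gives $\tau_c\approx5.62$. This agrees with Fig. 4 of Ref. [9], where the amplitude grows for $\tau=6$ but not for $\tau=4$.

### B. The intersite case

Here $v_0=v_1=1/\sqrt2$, and

$$\lambda_*=C+JK_{01}=C-J+J\,\frac{8+3\kappa^2}{4+\kappa^2}\operatorname{sech}^2\frac\tau2 . \tag{13}$$

Therefore **bubbles exist if and only if $\tau>\tau_c$**, where

$$\cosh^2\frac{\tau_c}2=\frac{8+3\kappa^2}{(1-\varepsilon)(4+\kappa^2)} . \tag{14}$$

Now $\tau_c$ increases with $\kappa$. The growth rate is $\sigma=\sqrt{J|K_{01}|-C}$. The isolated dimer of Ref. [9] gives $\sqrt{J|K_{01}|}$, because it omits the stacking bonds to the two closed neighbors.

TABLE I. Critical twist from Eqs. (11) and (14) for $\varepsilon=0.15$.

| $\kappa$ | 0 | 0.5 | 1 | 1.5 | 2 |
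|---|---|---|---|---|---|
| On-site | none | none | 5.62 | 4.28 | 3.53 |
| Intersite | 1.98 | 2.02 | 2.11 | 2.20 | 2.27 |

### C. Effective potential at large amplitude

The borders cannot be read from the sign of the lowest eigenvalue of $A$. For $\varepsilon=0.15$, Lemma 2(ii) below shows that $Q<0$ on the vector with $u_2=-u_3=1$ and no other nonzero entry, for all $\kappa\le2$ and all $\tau$. The Morse wall blocks this direction. At large amplitude, the effective potential is $Q/2$ restricted to vectors with nonnegative entries. We therefore define

$$\lambda_0=\min\{Q(x):x\ge0,\ |x|=1\}.$$

The matrix is copositive when $\lambda_0\ge0$. A *Pareto eigenpair* $(\lambda,x)$ is a solution of [12]

$$x\ge0,\qquad |x|=1,\qquad Ax-\lambda x\ge0,\qquad x\cdot(Ax-\lambda x)=0. \tag{15}$$

Each such $\lambda$ is an eigenvalue of a principal submatrix, so there are finitely many.

**Theorem 2.** *Let $A$ in Eq. (3) be any real symmetric matrix.*

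*(a) If $\lambda_0>0$, all solutions are bounded. If $\lambda_0=0$, all are $O(t^2\ln t)$.*

*(b) If $\lambda_0<0$, a nonempty open set of initial velocities, with $u(0)=0$, produces bubbles.*

*(c) For every bubble, $d\ln|u|/dt$ has a limit $\sigma$. Every limit point of $u/|u|$ is a Pareto eigenvector with eigenvalue $-\sigma^2$.*

*(d) Suppose that $0$ is not a Pareto eigenvalue. There is $R=R(A)$ such that a solution of energy $E$ is a bubble if, at some instant, $|u|\ge R\sqrt{1+|E|}$ and $d|u|/dt\ge0$. In particular, every unbounded solution is a bubble.*

Thus, in any geometry, bubbles exist exactly when $A$ is not copositive. Part (d) justifies detecting them with a sufficiently high amplitude threshold. The criterion also settles the case of weak dipoles.

**Proposition 1.** *Let $0\le\kappa\le2$, $\tau\ge0$ and $N\ge8$. All solutions are bounded if $\varepsilon\ge0.26$ in the on-site case, or if $\varepsilon\ge6$ in the intersite case.*

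A footnote in Ref. [9] mentions a dipole charge about ten times smaller than the one simulated (see also Ref. [16]). Since $J$ is quadratic in the charge, this gives $\varepsilon\approx15$, for which the mechanism is absent.

## IV. ANALYTICAL APPROACH

### A. Large-amplitude motion: proof of Theorem 2

Put $\rho=|u|$, $\theta=u/\rho$ and $w=\dot\rho/\rho$. We show that $w$ is almost monotone. The idea of a monotone rescaled radial velocity comes from the theory of homogeneous potentials [17,18]. The additional task here is to control the exponential wall.

Energy conservation gives

$$|\dot u|^2+2W=2E-Q\le2|E|+\|A\|\rho^2, \tag{16}$$

so solutions exist for all time. Using Eq. (3) and $|\dot u|^2=\rho^2(w^2+|\dot\theta|^2)$, we obtain

$$\dot w=2|\dot\theta|^2+\frac{\Gamma-2E}{\rho^2},\qquad \Gamma=\sum_n\left[2V(u_n)-u_nV'(u_n)\right]. \tag{17}$$

Call $\rho\ge\max(2,\alpha\sqrt{|E|})$ the *far region*, with $\alpha=1$ unless otherwise stated. Constants $c$ depend only on $A$ and $\alpha$. In this region, Eq. (16) gives

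$$|\dot u|\le c\rho,\qquad |w|\le c,\qquad u_n\ge-c\ln\rho . \tag{18}$$

Let $I$ be a time interval of length at most 1 that starts at $t$ and is spent in the far region. On $I$, $\rho$ varies by a bounded factor. Since $V'\le1/2$,

$$|V'(u_n)|\le1-V'(u_n)=1+\ddot u_n+(Au)_n,$$

and hence $\int_I|V'(u_n)|\le c\rho(t)$. The function $|2V(x)-xV'(x)|$ is bounded for $x\ge0$, and is at most $(1+|x|)|V'(x)|$ for $x<0$. Therefore

$$\int_I\frac{|\Gamma|}{\rho^2}\le c\,\frac{\ln\rho(t)}{\rho(t)}\le c\,\rho(t)^{-1/2}. \tag{19}$$

**Lemma 1.** *Consider a sequence of solutions with energies $E_j$, and times $t_j$, such that $\rho(t_j)/\sqrt{1+|E_j|}\to\infty$, $w(t_j)\to\sigma$ and $\theta(t_j)\to x$. If $\limsup[w(t_j+1)-w(t_j)]\le0$, then $(-\sigma^2,x)$ is a Pareto eigenpair.*

*Proof.* By Eq. (18), $x\ge0$, and the intervals $[t_j,t_j+1]$ are spent in the far region for large $j$. Equations (17) and (19) force $\int|\dot\theta|^2\to0$ on these intervals. Thus $\theta\to x$ and $w\to\sigma$ uniformly on them, and

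$$u(t_j+t)/\rho(t_j)\to e^{\sigma t}x\qquad\text{uniformly for }0\le t\le1 .$$

By Eq. (3), $-V'(u_n)/\rho(t_j)$ converges to $e^{\sigma t}(Ax+\sigma^2x)_n$ in the sense of distributions. The limit is nonnegative because $V'\le1/2$. It vanishes if $x_n>0$, because $V'$ is bounded on $[0,\infty)$. This is Eq. (15). ∎

*Part (a).* In the far region the negative part of $u$ has norm at most $c\ln\rho$. Hence $Q(u)\ge\lambda_0\rho^2-c\rho\ln\rho$, and

$$\dot\rho^2\le2E-\lambda_0\rho^2+c\rho\ln\rho .$$

For $\lambda_0>0$ this bounds $\rho$. For $\lambda_0=0$, integration gives $\rho=O(t^2\ln t)$.

*Part (b).* Choose a unit vector $x$ with all entries positive and $Q(x)<0$. Let $z$ solve $\ddot z=-Az$ with $z(0)=0$ and $\dot z(0)=x$. Then

$$d|z|/dt=1-Q(x)t^2/2+O(t^4).$$

Fix a small $t_1>0$ such that $d|z|/dt>1$ at $t_1$ and all entries of $\dot z$ are positive on $[0,t_1]$.

Take $\dot u(0)=Mx$, so that $2E=M^2$. While $u\ge0$ the Morse force is bounded, and $u/M-z$ and its derivative are $O(1/M)$ on $[0,t_1]$. For large $M$ the velocities therefore stay positive, and $u\ge0$ holds up to $t_1$.

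Put $Z=(\dot\rho-M)/\rho$. There are $\alpha,\eta>0$ such that, for all large $M$,

$$\rho(t_1)>\alpha M,\qquad Z(t_1)>2\eta . \tag{20}$$

As long as $Z\ge\eta$, we have $\rho\ge\alpha Me^{\eta(t-t_1)}$, and Eq. (17) gives

$$\dot Z\ge MZ/\rho+\Gamma/\rho^2\ge-|\Gamma|/\rho^2 .$$

By Eq. (19), $Z$ can lose at most $c\sum_{j\ge0}(\alpha Me^{\eta j})^{-1/2}$, which is less than $\eta$ for large $M$. Hence $w>Z>\eta$ for all $t\ge t_1$. The strict inequalities (20), with $M=|\dot u(0)|$, persist for nearby initial velocities.

*Part (c).* For a bubble, Eq. (19) shows that the last term in Eq. (17) is absolutely integrable at infinity. Since $w$ is bounded, it converges, and Lemma 1 applies. In particular $Q(\theta)\to-\sigma^2$. For later use we note that Eq. (16) then gives

$$|\dot\theta|^2+2W/\rho^2=2E/\rho^2-Q(\theta)-w^2\to0 . \tag{21}$$

*Part (d).* Put $\ell=\sqrt{1+|E|}$. Choose $w_0>0$ such that $[-w_0^2,0]$ contains no Pareto eigenvalue. By Lemma 1 and compactness, there are $R_1$ and $0<\delta<w_0/2$ such that

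$$\rho(t)\ge R_1\ell,\quad 0\le w(t)\le w_0\quad\Longrightarrow\quad w(t+1)\ge w(t)+\delta .$$

Using Eqs. (17) and (19), enlarge $R_1$ so that $\rho(t)\ge R_1\ell$ also implies $w\ge w(t)-\delta/2$ on $[t,t+1]$. Then $\rho(t)\ge R_1\ell$ and $w(t)\ge0$ always imply $w(t+1)\ge\delta$.

Set $R=R_1e^{\delta/2}$. If $\rho(t_0)\ge R\ell$ and $w(t_0)\ge0$, then $\rho(t_0+1)\ge R_1\ell$ and $w(t_0+1)\ge\delta$. By induction over unit intervals, $w\ge\delta/2$ for all $t\ge t_0+1$. ∎

### B. Interaction along and between the arms

Assign the weights $\omega_1=\omega_2=1$ and $\omega_m=1/2$ for $m\ge3$. A set $\mathcal M$ of positive integers is *sparse* if it contains no two consecutive integers.

**Lemma 2.** *Let $0\le\kappa\le2$, $\tau\ge0$ and $n,m\ge1$.*

*(i) $K_{nm}>0$ for $n\ne m$, and $K_{n\bar m}\ge-r_{n\bar m}^{-3}$. In the on-site case, $K_{0n}>0$.*

*(ii) $K_{n,n+1}\ge7/9$.*

*(iii) $K_{n1}+K_{n\bar1}$ is positive for $n\ge2$, and exceeds $1/2$ for $n=2$.*

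*(iv) Let $\mathcal M$ be sparse, with $1\notin\mathcal M$ if $n=1$. Then*

$$\Sigma_n\equiv\frac1{\omega_n}\sum_{m\in\mathcal M}\frac{\omega_m}{r_{n\bar m}^3}<\frac14 .$$

*Moreover, $\Sigma_n<1/8$ for $n\ge8$, and $\Sigma_1<3/16$ in the on-site case.*

*Proof.* We first bound the distances. Put $\zeta_1=1/2$ and $\zeta_n=\sqrt{0.9n-0.8}$ for $n\ge2$. Let $\Psi(x,y)=(y-x)^2+(y^2-x^2)^2$. Unit bond length and $\kappa\le2$ give $\Psi(X_n,X_{n+1})\ge1$. On the other hand, $\Psi(\zeta_1,\zeta_2)=13/16$, and

$$\Psi(\zeta_n,\zeta_{n+1})\le(\sqrt{1.9}-1)^2+0.81<1\qquad(n\ge2).$$

Thus $[X_n,X_{n+1}]$ cannot lie inside $[\zeta_n,\zeta_{n+1}]$. Since $X_1\ge1/2$, induction gives $X_n\ge\zeta_n$.

On an arc with end slopes $p,q\ge0$, the mean square slope is $(p^2+pq+q^2)/3\le\frac43[(p+q)/2]^2$. By the Cauchy–Schwarz inequality, the arc is at most $\sqrt{4/3}$ times as long as its chord. Consequently

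$$r_{n\bar m}^2=r_{nm}^2+4X_nX_m\ge\tfrac34(n-m)^2+4\zeta_n\zeta_m . \tag{22}$$

For $|n-m|=1$, the first term on the right may be replaced by 1.

(i) Equation (6) shows that $g>0$ for $pq\ge0$, and that $g\ge-1$ always. The claims follow from Eq. (5).

(ii) For neighbors on the right arm, $p,q\ge\kappa/2$, so

$$(p-q)^2=\frac{\kappa^2}{1+(p+q)^2/4}\le2 .$$

Hence $6(1+pq)\ge4+(p+q)^2$. Squaring Eq. (6) and using $(1+p^2)(1+q^2)=(1+pq)^2+(p-q)^2$, we get $g\ge1$. Thus $K_{n,n+1}\ge\cos(\phi_n-\phi_{n+1})$. This cosine is at least $7/9$, because

$$\tan\frac{\phi_n-\phi_{n+1}}2=\frac{\sinh(\tau/2)}{\cosh\tau(n-\gamma+\frac12)}\le\frac{\sinh(\tau/2)}{\cosh\tau}\le\frac1{\sqrt8}.$$

(iii) In Eq. (5), the numerator of $K_{n1}$ is positive. The numerators of $K_{n1}$ and $K_{n\bar1}$ add up to

$$\left[g(p_n,p_1)+g(p_n,-p_1)\right]\sin\phi_n\sin\phi_1>0 .$$

Positivity follows because $r_{n1}\le r_{n\bar1}$. For $n=2$, the sum is at least $7/9-3^{-3/2}>1/2$.

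(iv) A sparse set contains at most one of $1$ and $2$, and we take the larger of the two contributions. For $n\le3$ the bound (22) increases with $m\ge3$, so the rest is at most its value on $\{3,5,7,\dots\}$. By convexity, the tails obey

$$\sum_{j\ge0}\left[\tfrac34(i+2j)^2\right]^{-3/2}\le\tfrac12\left(\tfrac43\right)^{3/2}\int_{i-1}^\infty\frac{dx}{x^3}<T_i\equiv\frac{0.385}{(i-1)^2}.$$

This gives

$$\begin{aligned}
\Sigma_1&\le3^{-3/2}+\tfrac12\left(5.75^{-3/2}+15.8^{-3/2}+T_6\right)<0.245,\\
\Sigma_2&\le3^{-3/2}+\tfrac12\left(6.5^{-3/2}+14.4^{-3/2}+T_5\right)<0.245,\\
\Sigma_3&\le2\cdot5.75^{-3/2}+7.6^{-3/2}+13.6^{-3/2}+24.9^{-3/2}+T_6<0.237 .
\end{aligned}$$

In the on-site case $X_1>3/4$. The first term of $\Sigma_1$ then improves to $4^{-3/2}$, giving $\Sigma_1<0.178<3/16$.

For $n\ge4$, we use that the sum of a nonnegative unimodal function over a sparse set is at most its maximum plus half its integral. Apply this to $(\frac34x^2+L)^{-3/2}$ with $L=4\zeta_3\zeta_n$. The terms with $m\ge3$ contribute at most $L^{-3/2}+2/(L\sqrt3)$. Hence

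$$\begin{aligned}
\Sigma_n&\le2\cdot9.6^{-3/2}+9.2^{-3/2}+2/(9.2\sqrt3)<0.229&&(n\ge4),\\
\Sigma_n&\le2\cdot37^{-3/2}+13.9^{-3/2}+2/(13.9\sqrt3)<0.112&&(n\ge8).
\end{aligned}$$

∎

### C. Reduction to the core

The matrix $B=A/J$ has diagonal entries $2\varepsilon$, or $\varepsilon$ at the ends. Its other entries are $K_{nm}-\varepsilon$ for neighbors and $K_{nm}$ otherwise. By Lemma 2, negative entries occur only between opposite arms and, in the on-site case, between $0$ and $\pm1$.

**Lemma 3.** *Assume (4). If a nonzero vector $y\ge0$ vanishes at some core site, then $Q(y)>0$.*

*Proof.* First let the vanishing site be $i\in\{1,\bar1\}$. Let $y$ minimize $y\cdot By$ subject to $y\ge0$, $\sum y_n=1$ and $y_i=0$. By the Lagrange condition, the minimum equals $(By)_n$ at every site with $y_n>0$. It suffices to find one such site with $(By)_n>0$.

If $\varepsilon\le1/4$, the support of $y$ on each arm is sparse. Indeed, for neighbors on an arm,

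$$B_{nn}+B_{n+1,n+1}-2B_{n,n+1}\le6\varepsilon-14/9<0 .$$

The form is therefore strictly concave under transfer of mass between them, so they cannot both be occupied at a minimum. This is the device of Motzkin and Straus [19]. If $\varepsilon>1/4$, we split each arm into even and odd sites. In either case the support on an arm is a union of at most $8\varepsilon$ sparse sets.

Give mirror sites equal weights, and give the on-site center the weight $1/2$. Choose $n$ to maximize $y_n/\omega_n$. Suppose that $n$ lies on an arm. By Lemma 2(i) and (iv), the negative terms in $(By)_n$ from the opposite arm have total size less than $2\varepsilon y_n$. At an end site the total is less than $\varepsilon y_n$, since $N\ge8$. The restriction in Lemma 2(iv) is met because $y_1y_{\bar1}=0$.

Thus $(By)_n>0$, except possibly in the on-site core. There we argue as follows.

- If $n=\pm1$, the opposite arm subtracts less than $3\varepsilon y_n/2$. The center subtracts at most $\varepsilon y_0\le\varepsilon y_n/2$. Hence $(By)_n>0$.
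- If $n=0$, then $y_1+y_{-1}\le2y_0$ and $B_{01}>-\varepsilon$. Hence $(By)_0>0$.

It remains to treat $y_0=0$ in the on-site case. Let $\chi$ be the indicator vector of $\{-1,1\}$, and write $y=\mu\chi+y'$ with $\mu=\min(y_1,y_{-1})$. We have $(B\chi)_{\pm1}\ge2\varepsilon-\nu>0$, and $(B\chi)_n>0$ for $|n|\ge2$ by Lemma 2(iii). So all three terms of

$$y\cdot By=\mu^2\chi\cdot B\chi+2\mu\,y'\cdot B\chi+y'\cdot By'$$

are nonnegative, and the first or the last is positive. ∎

**Lemma 4.** *Assume (4). If $\lambda_*>0$, then $\lambda_0>0$. If $\lambda_*\le0$, then $(\lambda_*,v)$ is the only Pareto eigenpair with nonpositive eigenvalue, and $\lambda_0=\lambda_*$.*

*Proof.* In the on-site case with $\beta=0$, we have $\lambda_*\ge J(2\varepsilon-\nu)>0$. Row $0$ of $A$ is then nonnegative with a positive diagonal entry, and Lemma 3 gives $\lambda_0>0$.

In all other cases the core block has the positive eigenvector $v$ given in Sec. III. The vector $h$ vanishes on $S$. Off $S$ it is positive, by Lemma 2(i), Lemma 2(iii) and $\varepsilon\le1/2$.

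Any $x\ge0$ can be written as $x=\mu v+y$, where $\mu\ge0$ and $y\ge0$ vanishes at a core site. Then

$$Q(x)=\lambda_*(\mu^2+2\mu\,v\cdot y)+2\mu\,h\cdot y+Q(y).$$

With Lemma 3, this proves the first claim.

Now let $\lambda_*\le0$. The properties of $h$ show that $(\lambda_*,v)$ satisfies Eq. (15). Let $(\lambda,x)$ be any Pareto eigenpair with $\lambda\le0$. Since $Q(x)=\lambda$, Lemma 3 gives $\mu>0$. Both $v$ and $y$ are therefore supported where $Ax=\lambda x$. Taking the scalar product with $v$ gives

$$h\cdot y=(\lambda-\lambda_*)(\mu+v\cdot y),$$

so $\lambda\ge\lambda_*$. Taking the scalar product with $y$ and inserting this relation gives

$$Q(y)=\lambda|y|^2-\mu^2(\lambda-\lambda_*)\le0 .$$

By Lemma 3, $y=0$, so $(\lambda,x)=(\lambda_*,v)$.

Finally, a minimizer defining $\lambda_0$ satisfies Eq. (15) with $\lambda=\lambda_0\le Q(v)\le0$. Hence $\lambda_0=\lambda_*$. ∎

Theorem 2 and Lemma 4 give all of Theorem 1 except Eqs. (7) and (8). The probability statement holds because a Gaussian measure gives positive mass to every nonempty open set.

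### D. Shape of the bubble

For a bubble, Lemma 4, Theorem 2(c) and Eq. (21) give

$$u/\rho\to v,\qquad \dot u/\rho\to\sigma v,\qquad W/\rho^2\to0 . \tag{23}$$

Fix $n\notin S$. This site is pressed against the Morse wall by the load $F=(Au)_n$, which satisfies $F/\rho\to h_n>0$ and $\dot F/F\to\sigma$. For large $t$, put

$$\xi=u_n+\tfrac12\ln(F/2),\qquad f=2e^{-u_n},\qquad P(\xi)=\xi+\tfrac12(e^{-2\xi}-1).$$

The function $P$ is convex, with unique minimum $P(0)=0$. It obeys $\xi P'\ge P$ and $P+P'/2=\xi$. Equation (3) becomes $\ddot u_n=-FP'-f$, and differentiation gives

$$D\equiv\tfrac12\dot u_n^2+F(1+P),\qquad \dot D=\dot f+\dot F(1+\xi).$$

Equation (23) implies $D=o(F^2)$. Since $|\xi|+e^{-2\xi}\le c(1+P)$, we have $1+|\xi|\le cD/F$ and $f+|\dot u_n|\le c\sqrt D$. Therefore

$$(1+|\xi|)(f+|\dot u_n|)=o(D). \tag{24}$$

We add a virial term to average out the fast oscillations:

$$G=D-f+\sigma\left(\tfrac12+\tfrac13\xi\right)\dot u_n=[1+o(1)]D .$$

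Using Eq. (24) and $\dot\xi=\dot u_n+O(1)$, we find

$$\begin{aligned}
\dot G&=\sigma F\left(1+\xi-\tfrac12P'\right)+\frac\sigma3\left(\dot u_n^2-F\xi P'\right)+o(D)\\
&\le\frac{2\sigma}3D+\frac\sigma3F+o(D).
\end{aligned}$$

Consequently

$$\frac d{dt}\frac GF\le\frac\sigma3-\left[\frac\sigma3-o(1)\right]\frac GF ,$$

and $\limsup D/F\le1$. Since $D/F\ge1+P$, it follows that $\xi\to0$. That is,

$$u_n=-\tfrac12\ln(F/2)+o(1)=O(t),\qquad n\notin S. \tag{25}$$

On the core the displacements are eventually positive, so the Morse force is bounded. Thus $\ddot u_S+A_{SS}u_S=O(t)$.

The eigenvalues of $A_{SS}$ other than $-\sigma^2$ are positive. In the intersite case the other eigenvalue is $J(3\varepsilon-K_{01})$, with $K_{01}<0$. In the on-site case they are $J(2\varepsilon-k)$ and $J[2\varepsilon+k/2+\sqrt{k^2/4+2\beta^2}]$, and $\Phi>0$ forces $k<0$.

Variation of constants now gives Eq. (7), with $U>0$ by Eq. (23) and the exponential growth of $\rho$. Inserting $F\sim Uh_ne^{\sigma t}$ in Eq. (25) gives Eq. (8). This completes the proof of Theorem 1. ∎

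### E. Weak dipoles: proof of Proposition 1

By Theorem 2(a), it suffices to show that $\lambda_0>0$. In the on-site case with $\varepsilon=0.26$, we have $\nu<\varepsilon$. Hence $\lambda_*>0$, and Lemma 4 gives $\lambda_0>0$. Increasing $\varepsilon$ adds a nonnegative form to $B$.

In the intersite case, let $y\ge0$. Apply Lemma 2(iv) to even and odd $m$ separately, and add $r_{1\bar1}^{-3}=1$. The sums $L_n=\sum_{m\ge1}r_{n\bar m}^{-3}$ then obey $L_1\le2$, $L_2\le1$, and $L_n\le1/2$ for $n\ge3$.

The dipole terms between the arms contribute at least $-\sum_nL_n(y_n^2+y_{\bar n}^2)$ to $y\cdot By$. By Lemma 2(ii), each bond within an arm contributes at least

$$\left(\varepsilon-\tfrac79\right)(y_{n+1}-y_n)^2+\tfrac79\left(y_n^2+y_{n+1}^2\right).$$

All other terms are nonnegative. For $\varepsilon\ge6$, each arm therefore contributes at least

$$5\sum_{n=1}^3(y_{n+1}-y_n)^2-\tfrac{11}9y_1^2+\tfrac59y_2^2+y_3^2+y_4^2+\tfrac5{18}\sum_{n\ge5}y_n^2 .$$

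Completing squares in the order $y_4,y_3,y_2,y_1$ gives pivots of at least $6$, $6.83$, $6.89$ and $0.14$. The form is positive definite. ∎

## V. CONCLUSION

For quadratically coupled Morse oscillators, bubbles exist exactly when the coupling matrix fails to be copositive. For the twisted chain on a parabola, this condition reduces without approximation to Eqs. (10), (11) and (14).

These formulas prove the trends found numerically in Ref. [9]. Twist favors bubbles in both configurations. Curvature lowers the critical twist in the on-site case, where a minimum curvature is also required, and raises it in the intersite case. Every bubble has the same asymptotic shape and growth rate, with three open base pairs in the on-site case and two in the intersite case.

We have not estimated the probability of a bubble or the waiting time for it, and these affect the apparent border in a simulation of finite duration. On the border itself we exclude exponential growth but not slower unbounded motion. The closed formulas are proved in the range (4), whereas Theorem 2 holds for all parameters. Finally, the results concern a rigid chain with a quadratic dipole energy. Equation (8) shows that an opening that spreads along the molecule requires a change in this model or in its parameter range.
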